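\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Rigidity of Discrete Holomorphicity]{Rigidity of Discrete Holomorphicity:\\ Free Fields and a Characterization of the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ising fermion and the current of the discrete Gaussian free field are exactly discrete holomorphic, and they generate Virasoro representations at the lattice level. The analogous observables of interacting models are known to satisfy only half of the Cauchy--Riemann equations. We show that there is a general obstruction to finding the other half.

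Consider a nearest-neighbor spin model on $\Z^2$ with positive definite weights. If a nontrivial local or order-disorder field satisfies any linear difference equation with constant coefficients, then the model is the product of an Ising model and an independent model, and the field is a linear combination of Ising fermions. In an arbitrary mixing model, discrete holomorphic local fields obey Wick's formula exactly at separated points, so there is no discrete holomorphic stress tensor of nonzero central charge. Finally, the only positive conformal spins whose two-point functions are limits of discrete holomorphic ones are $\frac12$ and $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Discrete Holomorphicity and Conformal Field Theory}

A two-dimensional Conformal Field Theory (CFT) is organized around its holomorphic fields \cite{BPZ}. In a few lattice models some of these fields are visible before any limit is taken, as observables whose correlations solve discrete Cauchy--Riemann equations. The proofs of conformal invariance for dimers \cite{Ken} and for the Ising model \cite{Smi10,CHI} start from such observables.

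Hongler, Kyt\"ol\"a and Viklund \cite{HKV} showed that these observables also carry the algebraic structure of CFT. From contour integrals of the current of the discrete Gaussian free field, and of the Ising fermion, they built exact Virasoro representations on lattice local fields. For the free boson and for symplectic fermions, this has since led to a full identification of the lattice fields with those of the CFT \cite{ABK,AR}. All of these examples are free theories.

\subsection{The Missing Equations}

There has been a long search for other examples. Parafermionic observables were found for the random cluster and $O(n)$ models \cite{Smi06,RiC,IC}, for the $\Z_N$ spin models \cite{RaC}, and for models built from braided tensor categories \cite{Fen}. They have had major applications \cite{DCS}. Outside the free cases, however, they are only known to satisfy half as many equations as there are unknowns \cite{Car}. Similarly, it is observed in \cite{HKV} that a discrete holomorphic stress tensor might give the Virasoro structure directly, but the lattice stress tensor of Chelkak, Glazman and Smirnov \cite{CGS} is only known to satisfy part of the Cauchy--Riemann equations.

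Counting equations shows that these particular relations are insufficient. One could still hope to correct the observable by further local terms, to add auxiliary fields, or to use a discretization of longer range. This raises the following question:
\begin{itemize}
\item Which lattice models have an exactly discrete holomorphic field, and which fields of CFT can be discretized in this way?
\end{itemize}

\subsection{Strategy}

The exponential solutions of $\bar\partial f=0$ form a group under multiplication. Those of a difference equation form an algebraic curve in $(\C^*)^2$. For a discretization of $\bar\partial$ this curve has slope $i$ at the identity, whereas algebraic subgroups have rational slopes.

Now consider a two-point function that is holomorphic in both variables, and fix its total momentum. In the continuum, the two equations for the relative coordinate coincide whenever they are compatible. On the lattice they form an overdetermined system, which permits neither singularities nor monodromy. Thus the singular part of a lattice operator product expansion can carry only exceptional momenta. In a spin model we deduce that the commutator of two solutions is a constant. Evaluating it for two solutions that overlap at a single site forces the Boltzmann weights to factorize.

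\subsection{Main Result and Applications}

\subsubsection{Main Result}

Informally, we prove the following.

\begin{thm*}
\leavevmode
\begin{enumerate}
\item In a nearest-neighbor spin model with positive definite weights, some nontrivial local or order-disorder field satisfies a linear difference equation if and only if the model has an independent Ising factor. Every such field is a linear combination of the fermions of such a factor.
\item In any stationary mixing model, discrete holomorphic local fields satisfy Wick's formula exactly, once their mutual distances exceed a constant.
\item If a discrete holomorphic two-point function converges in a square to the conformally covariant two-point function of spin $h>0$, then $h=\frac12$ or $h=1$.
\end{enumerate}
\end{thm*}

The precise statements are Theorem \ref{thm:ising}, Theorem \ref{thm:wick}, and Theorem \ref{thm:ope} with Corollary \ref{cor:spin}. The fields and the equations may have any finite range. The first two parts assume neither criticality nor the existence of a scaling limit.

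\subsubsection{Application: Interacting Models}

By the first part, the ferromagnetic Potts model with $q\ge3$ has no discrete holomorphic order-disorder field at any temperature. By the second, no mixing model has a discrete holomorphic stress tensor with $c\ne0$, or discrete holomorphic non-abelian currents of nonzero level. The third part makes no reference to a model. It excludes the spin $\frac58$ of the self-avoiding walk, the spin $\frac13$ of percolation, and the spins $1-\frac1N$, $N\ge3$, of the $\Z_N$ parafermions. The two remaining spins are those used in \cite{HKV}.

\subsubsection{Scope and Related Work}

The first part concerns disorder lines given by symmetries of the spins. Other defect lines, such as those of loop models, are treated only through their two-point functions, in the third part. We do not consider non-periodic graphs. Nor do we exclude approximate identities, which underlie the recent proofs of conformal invariance for the six-vertex and four-state Potts models \cite{ADHLM}.

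Our results are lattice relatives of the Jost--Schroer theorem \cite{SW}, whose conclusion fails for holomorphic fields in the continuum. The linear evolution of Ising fermions under the transfer matrix is due to Kaufman \cite{Kau}, and was identified with discrete holomorphicity in \cite{HKZ}. Chapman and Flammia \cite{CF} characterized free fermions in a different sense, among spin Hamiltonians mapped term by term to fermion bilinears.

Several ideas in the proofs come from elsewhere. Our removal of singularities is in the spirit of Ehrenpreis's treatment of Hartogs' theorem \cite{Ehr}, and the use of Newton polygons follows Bernstein \cite{Ber}. Examining the end of the support of an operator is familiar from proofs of non-integrability \cite{Shi}. The weighted estimate is proven by a standard blow-up argument, as in \cite{Sim}.

\subsection{Organization of the Paper}

Section \ref{sec:dca} states the results on difference equations that we need. Section \ref{sec:spin} introduces spin models and computes commutators of their fields. The main theorem is proven in Section \ref{sec:main}, and the propositions of Section \ref{sec:dca} are proven in Section \ref{sec:proofs}.

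\section{Discrete Complex Analysis}\label{sec:dca}

\subsection{Difference Operators}

We view $\Z^2$ as a subset of $\C$ and write $t^v=t_1^{v_1}t_2^{v_2}$. A Laurent polynomial $P=\sum_vp_vt^v$ in $A:=\C[t_1^{\pm1},t_2^{\pm1}]$ acts on functions by
\[
Pf(x)=\sum_vp_vf(x+v).
\]
We always assume $P\neq0$. A function is \emph{$P$-harmonic} on a set if $Pf(x)=0$ whenever all the points involved lie in that set. A \emph{binomial} is a polynomial $t^v-c$ with $v\in\Z^2$ primitive and $c\in\C^*$.

Scalar equations on $\Z^2$ suffice for our purposes. An observable on a periodic lattice is a finite family of functions on $\Z^2$. If this family satisfies a determined system, that is, one whose matrix over $A$ has full column rank, then by Cramer's rule each member is $P$-harmonic for a nonzero maximal minor $P$.

\begin{defn}
We call $P$ \emph{elliptic} if $p(\xi)=P(e^{i\xi_1},e^{i\xi_2})$ has a finite zero set $Z\subset(\R/2\pi\Z)^2$, and at each $\theta\in Z$ the lowest nonzero homogeneous Taylor term $p_\theta$ of $p$ has no zeros in $\R^2\setminus\{0\}$.
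\end{defn}

For the discrete holomorphic functions of \cite{HKV} one can take the Laplacian $P=t_1+t_1^{-1}+t_2+t_2^{-1}-4$. It is elliptic and has no binomial factor.

We will use two elementary facts.
\begin{itemize}
\item \emph{Liouville property.} If $P$ is elliptic, a $P$-harmonic function on $\Z^2$ that tends to $0$ at infinity vanishes. Indeed, its Fourier transform is supported on $Z$, so it is a finite sum of polynomials times characters.
\item \emph{Continuation along blocks.} Let $f$ take values in a module over a commutative ring. Suppose that it satisfies one horizontal and one vertical linear recurrence, of orders at most $m$ and with invertible first and last coefficients. Then $f$ extends uniquely from any $m\times m$ block to a solution of both recurrences on $\Z^2$. Two blocks that differ by a unit step give the same extension, provided the recurrences hold on their union.
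\end{itemize}

\subsection{Two-Point Functions}

For functions $F(x,y)$ we denote the shifts of $x$ by $a=(a_1,a_2)$, the shifts of $y$ by $b$, and the joint shifts by $t=ab$. Harmonicity in each variable then reads $P(a)F=P(t/a)F=0$. Once some binomials in $t$ are inverted, these two equations imply recurrences in the relative coordinate.

\begin{prop}\label{prop:rec}
There exist a product $Q$ of binomials, and monic one-variable polynomials $\ell_1,\ell_2$ over $A_Q:=A[1/Q]$ with constant term $1$, such that $\ell_1(a_1)$ and $\ell_2(a_2)$ belong to the ideal $(P(a),P(t/a))$ of $A_Q[a_1^{\pm1},a_2^{\pm1}]$.
\end{prop}

\begin{defn}
Let $\alpha\in\R$. A \emph{two-point function of type $(P,R,\alpha)$} on a disk is a function $F(x,y)$ of two lattice points of the disk with $|x-y|>R$, and of a choice of $\arg(x-y)$, such that:
\begin{itemize}
\item $F$ is $P$-harmonic in each variable;
\item $F$ is multiplied by $e^{2\pi i\alpha}$ when the argument increases by $2\pi$.
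\end{itemize}
We take $R$ large compared to the range of $P$, so that each equation involves points on a single sheet.
\end{defn}

The next statement is a discrete Hartogs theorem along the diagonal.

\begin{prop}\label{prop:hartogs}
Given $(P,R,\alpha)$, there is $R_1$ such that for every $M\ge R_1$ there are $k$ and $\rho$ with the following property. If $F$ is a two-point function of this type on the disk of radius $\rho$ around $y$, then
\[
u\longmapsto \big(Q(t)^kF\big)(y+u,y),\qquad R_1\le|u|\le M,
\]
vanishes if $\alpha\notin\Z$, and extends to a $P$-harmonic function on $\{|u|\le M\}$ if $\alpha\in\Z$.
\end{prop}

The finitely supported functions on $\Z^2$ form a free module of rank one over the shifts. Hence the singularities of $P$-harmonic functions, up to changes at finitely many points, are elements of $\mathcal O:=\C[a_1^{\pm1},a_2^{\pm1}]/(P(a))$. The following proposition controls how a singularity can vary along the diagonal.

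\begin{prop}\label{prop:residue}
Assume that $P$ has no binomial factor, and let $E\subset\mathcal O$ be a finite-dimensional subspace. There are nonzero complex polynomials $\ell_1,\ell_2$ and a radius $\rho$ such that, if a function $c$ with values in $E$ satisfies $P(t/a)c=0$ within distance $\rho$ of $y$, then $\ell_1(t_1)c(y)=\ell_2(t_2)c(y)=0$.
\end{prop}

Here $t$ shifts the argument of $c$, and $a$ acts by multiplication in $\mathcal O$.

\subsection{Elliptic Estimates}

\begin{prop}\label{prop:elliptic}
Let $P$ be elliptic.
\begin{itemize}
\item[(a)] Let $\Pi\in A$ vanish at the points $e^{i\theta}$, $\theta\in Z$. If $L$ is large and $f$ is $P$-harmonic on $\{|u|\le L\}$, then $|\Pi f(0)|\le CL^{-1}\max|f|$.
\item[(b)] Let $\alpha,\nu\in\R$ with $\nu\pm\alpha\notin\Z$. There is $M$ such that the following holds for all $L$. Let $f$ be $P$-harmonic on $\{|u|\le L\}$, with monodromy $e^{2\pi i\alpha}$ around $0$. Suppose either that $f=0$ on $\{|u|\le M\}$, or that $\alpha\in\Z$ and $\nu<0$. Then $(1+|u|)^{-\nu}|f(u)|$ attains its maximum at a point with $1+|u|\ge L/M$.
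\end{itemize}
\end{prop}

\section{Spin Models and Their Fields}\label{sec:spin}

\subsection{Order-Disorder Fields}

A \emph{spin model} consists of a finite set $S$ and two symmetric positive definite matrices $W_1,W_2$ on $S$ with positive entries. A configuration $(s_x)$ has weight
\[
\prod_xW_1(s_x,s_{x+e_1})\,W_2(s_x,s_{x+e_2}).
\]
Single-site weights can be absorbed into $W_1,W_2$. Positive definiteness is the nondegenerate form of reflection positivity across bonds. It holds for the ferromagnetic Potts, clock, Ashkin--Teller and Blume--Capel models at every finite positive temperature.

A \emph{symmetry} is a permutation $g$ of $S$ preserving $W_1$ and $W_2$. Following Kadanoff and Ceva \cite{KC}, its disorder operator in a rectangular domain is
\[
\mu_g(x)=\prod_y\frac{W_2(s_y,gs_{y-e_2})}{W_2(s_y,s_{y-e_2})},
\]
where $y$ runs along the row of $x$, from the left side of the domain up to $x$.

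\begin{defn}
A \emph{field with disorder $g$} is an expression
\[
\psi(x)=\mu_g(x)\,F\big((s_{x+v})_{v\in\Lambda}\big),
\]
with $\Lambda\subset\Z^2$ finite and $F\colon S^\Lambda\to\C$ arbitrary. A finite linear combination of translates of such fields is \emph{null} if its expectation vanishes in every rectangle containing a large enough box around it, with free boundary conditions on the vertical sides and arbitrary fixed spins on the horizontal sides. A field is \emph{trivial} if it is null, or if $g=1$ and it differs from a constant by a null field.
\end{defn}

For $g=1$ these are the lattice local fields of \cite{HKV}. We test nullity with only one family of boundary conditions, so every identity that holds in all domains is included.

\subsection{Transfer Matrix}

We identify $g$ with its permutation matrix on $\C^S$, and functions of spins with diagonal matrices. The transfer matrix of a row is $T=VH$, where
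\[
H=\prod_jW_1(s_j,s_{j+1}),\qquad V=\bigotimes_jW_2 .
\]
For symmetries $g,g'$, let $\F_{g,g'}$ be the space of formal tensor products
\[
\cdots\otimes g\otimes g\otimes X\otimes g'\otimes g'\otimes\cdots
\]
indexed by $\Z$, where $X$ is any operator on finitely many consecutive sites. Products are taken site by site. We write $\F_g=\F_{g,1}$. Let $\mu_n\in\F_g$ act by $g$ on the sites $j\le n$, and let $U_g\in\F_{g,g}$ act by $g$ on all sites.

All but finitely many factors of $H$ and of $V$ commute with a given element of $\F_{g,g'}$. Hence the conjugations $\Ad H$ and $\Ad V$ are well defined and multiplicative. We make $\F_{g,g'}$ an $A$-module by letting $t_1$ be the shift and $t_2=\Ad T^{-1}$.

Inserting an operator $f$ on row $k$ amounts to inserting $T^{-k}fT^k$ on row $0$. A field with disorder $g$ is therefore represented by an element $\psi\in\F_g$, and its translate by $v$ is represented by $t^v\psi$. Up to positive factors, its expectations in a large rectangle are the matrix entries of $T^{N'}\psi T^N$. Since $T$ is invertible, \emph{a combination of fields is null if and only if its operator is zero}.

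Let $X\in\F_g$ be nonscalar. Its \emph{right end} is the last site $n$ on which it acts nontrivially. Write $X=\sum_{s,r}X_{sr}\otimes E_{sr}$, with matrix units $E_{sr}$ at the site $n$. The terms with $s\ne r$ form the \emph{off-diagonal part} at $n$, and we say that $X$ \emph{ends diagonally} if this part is zero. We have
\begin{equation}\label{eq:AdH}
\Ad H(X)=\sum_{s,r}Y_{sr}\otimes E_{sr}\otimes d_{sr},
\qquad d_{sr}=\frac{W_1(s,\cdot)}{W_1(r,\cdot)},
\end{equation}
where $Y_{sr}$ is obtained by multiplying the entries of $X_{sr}$ by positive numbers. The $2\times2$ principal minors of $W_1$ are positive, so
\begin{equation}\label{eq:minor}
d_{sr}(s)>d_{sr}(r)\qquad\text{for }s\ne r.
\end{equation}

\begin{lem}\label{lem:ends}
Let $X\in\F_g$ have right end $n$.
\begin{itemize}
\item[(a)] If $X$ ends diagonally, then $\Ad H(X)$ is diagonal at $n$ and trivial beyond $n$. Otherwise $\Ad H(X)$ ends diagonally at $n+1$.
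\item[(b)] The operators $\Ad V^{\pm1}(X)$ have right end $n$. If $X$ ends diagonally, they do not end diagonally.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:AdH} and \eqref{eq:minor}. For (b), note that $V$ acts site by site. If $W_2dW_2^{-1}=d'$ with $d,d'$ diagonal, then $W_2(s,r)d(r)=d'(s)W_2(s,r)$ for all $s,r$, so $d$ and $d'$ are constant. Apply this to a decomposition $X=\sum_iX_i\otimes d_i$ with linearly independent $X_i$.
\end{proof}

\subsection{Commutators}

Set $N_{g,g'}=\F_{g,g'}$ if $g\ne g'$, and $N_{g,g}=\F_{g,g}/\C U_g$.

\begin{lem}\label{lem:binomial}
Every binomial acts injectively on $N_{g,g'}$.
\end{lem}

\begin{proof}
Multiplying by $U_{g'}^{-1}$, we may assume $g'=1$. If also $g=1$, we identify $N_{1,1}$ with the traceless operators. Suppose then that $t^vX=cX$ for a nonscalar $X\in\F_g$.

With $\tr$ the normalized trace on $\F_1$, the formula $\tr(X^*Y)$ defines an inner product on $\F_g$. The shift is unitary for it, and $\Ad(H^{1/2}VH^{1/2})$ is symmetric. Pulling it back by $\Ad H^{1/2}$ gives an inner product for which $t_1$ is unitary and $t_2$ is symmetric. Thus $t^v$ commutes with its adjoint $t_1^{-v_1}t_2^{v_2}$, and so $t_1^{-v_1}t_2^{v_2}X=\bar cX$. It follows that $t_1^{2v_1}X$ is proportional to $X$. Comparing right ends gives $v_1=0$.

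Hence $v=\pm e_2$, and $\Ad H(X)$ is proportional to $\Ad V^{-1}(X)$. The latter has the same right end $n$ as $X$. By Lemma \ref{lem:ends}(a), $X$ ends diagonally and $\Ad H(X)$ is diagonal at $n$. This contradicts Lemma \ref{lem:ends}(b).
\end{proof}

Call an operator \emph{$T$-torsion} if it is annihilated by a nonzero Laurent polynomial in the shift and $\Ad T$. Such operators form a subspace of each $\F_{g,g'}$. Define $T'$-torsion in the same way for $T'=HV$. Since $T'=HTH^{-1}=V^{-1}TV=T^\top$, the maps $\Ad H$, $\Ad V^{-1}$ and transposition are bijections from $T$-torsion operators to $T'$-torsion operators. Reflections of $\Z$ preserve both classes.

\begin{prop}\label{prop:comm}
Let $\phi\in\F_{g,1}$ and $\chi\in\F_{1,g'}$ be both $T$-torsion or both $T'$-torsion. Then $[\phi,\chi]=0$ if $g\ne g'$, and $[\phi,\chi]\in\C U_g$ if $g=g'$.
\end{prop}

\begin{proof}
By conjugation with $H$ it suffices to treat $T$. Choose $P$ annihilating both operators, and let $D(u)$ be the class of $[t^u\phi,\chi]$ in $N_{g,g'}$. With $a$ shifting $u$, we have $P(a)D=0$. We also have $P(t/a)D=0$, because $t^vD(u-v)$ is the class of $[t^u\phi,t^v\chi]$.

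By Lemma \ref{lem:binomial}, $N_{g,g'}$ embeds in its localization at $Q$, where $D$ satisfies the two recurrences of Proposition \ref{prop:rec}. On a block far enough to the left we have $D=0$, since the two operators act on disjoint sets of sites. Continuation along blocks gives $D=0$ everywhere.
\end{proof}

\section{Classification of Discrete Holomorphic Fields}\label{sec:main}

\subsection{Ising Model}

\begin{thm}\label{thm:ising}
Let $g$ be a symmetry of a spin model, possibly the identity. The following are equivalent.
\begin{enumerate}
\item There are a nontrivial field $\psi$ with disorder $g$ and a Laurent polynomial $P\ne0$ such that $P\psi$ is null.
\item There is an identification $S=\{\pm1\}\times S'$ under which $g(\sigma,s)=(-\sigma,s)$ and
\[
W_i\big((\sigma,s),(\sigma',s')\big)=e^{K_i\sigma\sigma'}\,W_i'(s,s'),\qquad K_i>0,\quad i=1,2.
\]
\end{enumerate}
In this case every field as in \textup{(1)} is, modulo null fields, a finite linear combination of translates of the Kadanoff--Ceva fermions $\mu_g(x)\sigma_x$ and $\mu_g(x)\sigma_{x+e_1}$.
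\end{thm}

\begin{proof}
Assume (2). Then $W_2$ is proportional to $e^{\kappa g}\otimes W_2'$, where $\tanh\kappa=e^{-2K_2}$. We have
\[
\Ad H(\mu_n)=\mu_ne^{-2K_1\sigma_n\sigma_{n+1}},\qquad W_2\sigma W_2^{-1}=e^{2\kappa g}\sigma .
\]
Hence the span of all $\mu_n\sigma_n$ and $\mu_n\sigma_{n+1}$ is invariant under $\Ad H$ and $\Ad V$, as in \cite{Kau}. It is free of rank two over $\C[t_1^{\pm1}]$, so the Cayley--Hamilton theorem gives (1).

Assume (1), so that $\psi\in\F_g$ is nonscalar and $T$-torsion. If $\psi$ ends diagonally, then $\Ad V(\psi^\top)\in\F_{g^{-1}}$ is $T$-torsion and does not end diagonally. To prove (2), we may therefore assume that $\psi$ does not end diagonally. Let $n$ be its right end.

\emph{Step 1: the off-diagonal part.} Write $\psi=\sum X_{sr}\otimes E_{sr}$. Let $\chi\in\F_{1,g}$ be the mirror image of $\Ad H(\psi)$ under $j\mapsto2n+1-j$, and denote mirror images by a tilde. The operators $\psi^\top\in\F_{g^{-1},1}$ and $\chi$ are $T'$-torsion, and they overlap only at the site $n$. By \eqref{eq:AdH},
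\begin{equation}\label{eq:overlap}
[\psi^\top,\chi]=\sum_{s,r,s',r'}\big(d_{sr}(s')-d_{sr}(r')\big)\,
X_{s'r'}^\top\otimes E_{r's'}\otimes E_{sr}\otimes\widetilde Y_{sr},
\end{equation}
where the matrix units are at the sites $n$ and $n+1$. By \eqref{eq:minor}, the term with $(s',r')=(s,r)$ is nonzero whenever $s\ne r$ and $X_{sr}\ne0$. Proposition \ref{prop:comm} therefore gives $g^2=1$ and
\[
[\psi^\top,\chi]=c\,U_g,\qquad c\ne0.
\]

We compare the two expressions. Every term of \eqref{eq:overlap} is off-diagonal at $n$, so $g$ has no fixed point. The terms with $(s',r')=(s,r)$ show that $X_{sr}=0$ for $s\notin\{r,gr\}$, and that $X_{gr,r}=\omega(r)\mu_{n-1}$ for some numbers $\omega(r)\ne0$. Thus the off-diagonal part of $\psi$ is $\mu_n\,\omega(s_n)$. Since $g$ preserves $W_1$, we also have $Y_{gr,r}=X_{gr,r}$.

Define $J$ by $e^{2J(r,r')}=W_1(r,r')/W_1(gr,r')$. This function is symmetric and is odd under $g$ in each variable. Also $J(r,r)>0$ by positive definiteness. The terms of \eqref{eq:overlap} with $s=gr$ and $s'=gr'$ give
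\begin{equation}\label{eq:rankone}
2\,\omega(r)\,\omega(r')\sinh2J(r,r')=c\qquad\text{for all }r,r'.
\end{equation}
Fix $r_0\in S$. After rescaling $\psi$ we have $\omega(r)=1/\sinh2J(r,r_0)$, a real function that does not depend on $\psi$. Put $\sigma=\operatorname{sign}\omega$. Then $\sigma(gr)=-\sigma(r)$, which identifies $S$ with $\{\pm1\}\times S'$, where $S'$ is the set of orbits of $g$. By \eqref{eq:rankone}, $J(r,r')$ has the sign of $\sigma(r)\sigma(r')$.

\emph{Step 2: the horizontal weights.} By Step 1, up to an operator that is trivial at $n+1$,
\[
\Ad H(\psi)=\mu_n\,k(s_n,s_{n+1}),\qquad k(r,r')=\omega(r)e^{-2J(r,r')}.
\]
For a diagonal matrix $d$, let $\Theta(d)$ be the off-diagonal part of $W_2dW_2^{-1}$. As in Lemma \ref{lem:ends}, the kernel of $\Theta$ consists of the constants. The operator $\Ad T(\psi)$ is $T$-torsion, and it ends at $n+1$ with the nonzero off-diagonal part
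\[
\mu_n\sum_rW_2E_{rr}W_2^{-1}\otimes\Theta\big(k(r,\cdot)\big).
\]
By Step 1 applied to $\Ad T(\psi)$, this equals $c'\mu_{n+1}\omega(s_{n+1})$ with $c'\ne0$. The matrices $W_2E_{rr}W_2^{-1}$ are linearly independent and sum to the identity. Hence
\begin{equation}\label{eq:theta}
\Theta\big(k(r,\cdot)\big)=c'g\omega\qquad\text{for every }r.
\end{equation}
In particular $k(r,\cdot)-k(gr,\cdot)=2\omega(r)\cosh2J(r,\cdot)$ is a constant function. As $J$ is symmetric, $|J|$ is a constant $K_1>0$, and so $J(r,r')=K_1\sigma(r)\sigma(r')$. This says that $W_1e^{-K_1\sigma\sigma'}$ is invariant under $g$ in each variable, which is the asserted form of $W_1$.

\emph{Step 3: the vertical weights.} We now have $k(r,\cdot)=\sigma(r)\coth2K_1-\sigma$, so \eqref{eq:theta} becomes $\Theta(\sigma)=\lambda g\sigma$ with $\lambda$ real. Therefore
\[
B:=W_2\,\sigma W_2^{-1}\sigma=m+\lambda g,
\]
where $m$ is diagonal. Since $B$ commutes with $g$, so does $m$. From $B^{-1}=\sigma B\sigma=m-\lambda g$ we get $m^2=1+\lambda^2$. Moreover $B$ is a product of two positive definite matrices, so its eigenvalues $m(r)\pm\lambda$ are positive. Hence $m=\sqrt{1+\lambda^2}$, and $B=e^{2\kappa g}$ with $\kappa$ real.

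The identity $W_2=B\sigma W_2\sigma$ now shows that $e^{-\kappa g}W_2$ commutes with $\sigma$. It also commutes with $g$, so it acts only on the factor $\C^{S'}$. The entries of $W_2$ are positive, so $\kappa>0$. This is the asserted form of $W_2$, with $e^{-2K_2}=\tanh\kappa$.

\emph{Step 4: the field.} Let $\psi\in\F_g$ be any nonzero $T$-torsion operator, with right end $n$. By Step 1, subtracting a multiple of $\mu_n\sigma_n$ makes it diagonal at $n$. By Step 1 again, the off-diagonal part of $\Ad V(\psi^\top)$ at $n$ is then a multiple of $\mu_n\sigma_n$. For $\mu_{n-1}\sigma_n$ in place of $\psi$, this multiple is nonzero. By Lemma \ref{lem:ends}(b), subtracting a suitable multiple of $\mu_{n-1}\sigma_n$ therefore makes $\psi$ trivial at $n$.

Suppose that the original operator acts as $g$ on all sites $j\le n_0$. Repeating the subtraction down to the site $n_0+1$ leaves a $T$-torsion multiple of $\mu_{n_0}$. By Step 1 this multiple is zero.
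\end{proof}

\begin{cor}
In no spin model does a nontrivial local field satisfy a linear difference equation. No nontrivial field with any disorder does so in the Potts model with $q\ge3$, in the Ashkin--Teller model with three positive couplings, or in a spin model with an odd number of states. In these models, no system of linear identities among fields with a given disorder, one of which is nontrivial, is determined.
\end{cor}

\begin{proof}
Condition (2) requires that $g\ne1$ and that $|S|$ is even. It also requires the entrywise logarithm of $W_1$ to have rank one on the space of $g$-odd functions, whose dimension is $|S|/2$. For the Potts and Ashkin--Teller models, this logarithm is injective on functions of mean zero. The last claim follows from Cramer's rule.
\end{proof}

\subsection{Gaussian Fields}

Now consider any stationary mixing random field on $\Z^2$, with arbitrary state space. A \emph{local field} is a function of finitely many of its values, with all moments finite, together with the translates of that function. Let $\psi_1,\dots,\psi_n$ be centered local fields, not necessarily distinct. Following \cite{HKV}, we say that the $P\psi_i$ are \emph{null} if, for some $R$, we have
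\[
\E[(P\psi_i)(x)\,Y]=0
\]
whenever $Y$ is a product of these fields at points farther than $R$ from $x$.

\begin{thm}\label{thm:wick}
Let $P$ be elliptic with no binomial factor, and assume that the $P\psi_i$ are null. There is $R'$ such that, whenever $x_1,\dots,x_n$ are at mutual distances greater than $R'$,
\[
\E\Big[\prod_{i=1}^n\psi_i(x_i)\Big]=\sum_{\text{pairings}}\ \prod_{\{i,j\}}\E[\psi_i(x_i)\psi_j(x_j)].
\]
\end{thm}

\begin{proof}
We may assume that $R$ exceeds the range of $P$. Fix $j\ge2$, and set
\[
Y_j=\prod_{i\ne1,j}\psi_i(x_i),\qquad
F(x,y)=\E[\psi_1(x)\psi_j(y)Y_j]-\E[\psi_1(x)\psi_j(y)]\,\E[Y_j].
\]
Let $k_y(u)$ and $k'_y(u)$ be the values of $P(a)F$ and $P(b)F$ at $(y+u,y)$ if $|u|\le R$, and zero otherwise. Suppose that $y$ is farther than $3R$ from all $x_i$ with $i\ne1,j$. Then for every $u$,
\[
\sum_vp_v\,k_{y+v}(u-v)=\sum_vp_v\,k'_y(u+v).
\]
Indeed, both sides vanish for $|u|>2R$, and by nullity both equal $P(a)P(b)F(y+u,y)$ otherwise. So the class $c(y)\in\mathcal O$ of $k_y$ satisfies $P(t/a)c=0$ at such $y$. It lies in a finite-dimensional subspace that depends only on $P$ and $R$.

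By Proposition \ref{prop:residue}, $c$ satisfies two recurrences outside bounded neighborhoods of the $x_i$, $i\ne1,j$. For $R'$ large, continuation along blocks shows that $c$ agrees with a single global solution of these recurrences, both at $x_j$ and near infinity. By mixing, $c(y)\to0$ as $y\to\infty$. A linear recurrent sequence on $\Z$ that tends to zero in both directions vanishes, so $c(x_j)=0$. In other words, $k_{x_j}=Pf_j$ for a finitely supported function $f_j$. Newton polygons add under multiplication, so the support of $f_j$ is bounded in terms of $P$ and $R$.

It follows that the function
\[
x\longmapsto\E\Big[\psi_1(x)\prod_{i\ge2}\psi_i(x_i)\Big]-\sum_{j\ge2}\Big(\E[\psi_1(x)\psi_j(x_j)]\,\E[Y_j]+f_j(x-x_j)\Big)
\]
is $P$-harmonic on all of $\Z^2$. It tends to zero by mixing, so it vanishes. For $R'$ large, its value at $x=x_1$ gives Wick's recursion, and the theorem follows by induction.
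\end{proof}

In particular, all three-point functions vanish at separated points. Hence the correlations of such fields cannot converge, under any normalization, to those of a stress tensor with $c\ne0$ or of non-abelian currents of nonzero level.

\begin{rem}
Binomial factors must be excluded. For independent Ising chains with coupling $K$ on the rows of $\Z^2$, the field $(t_1+t_1^{-1}-2\coth2K)\sigma$ is null, and Wick's formula fails.
\end{rem}

\subsection{Conformal Spins}

Let $U\subset\C$ be a disk, and let $F_\delta$ be two-point functions of a fixed type $(P,R,\alpha)$ on $\delta^{-1}U$. They may include any normalization, and may come from any model with any boundary conditions or insertions outside $U$. Suppose that along a sequence $\delta\to0$ we have $F_\delta(x,y)-f(\delta x,\delta y)\to0$, locally uniformly in $(\delta x,\delta y)$ off the diagonal, where $f$ is holomorphic. Near the diagonal we can expand
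\[
f(z,w)=\sum_{\beta\in\alpha+\Z}c_\beta(w)\,(z-w)^\beta .
\]

\begin{thm}\label{thm:ope}
If $P$ is elliptic, then $c_\beta$ is a polynomial for every $\beta\notin\{0,1,2,\dots\}$.
\end{thm}

\begin{proof}
Fix such a $\beta$. If $\alpha\in\Z$, take $\nu=-\frac12$. Otherwise take any $\nu>\beta$ with $\nu\pm\alpha\notin\Z$. In both cases $\nu>\beta$. Let $M$ be given by Proposition \ref{prop:elliptic}(b). Let $k$ be given by Proposition \ref{prop:hartogs} for a radius much larger than $M$, $R_1$ and the range of $P$.

Let $m$ be the order of vanishing of $Q^k$ at $(1,1)$. Multiplying $Q^k$ by binomials that do not vanish at $(1,1)$, we obtain a polynomial $\Pi$ vanishing to order at least $m$ at every point $e^{i(\theta+\theta')}$ with $\theta,\theta'\in Z$. Set
\[
G_\delta=\delta^{-m}\,\Pi(t)F_\delta .
\]

We claim that $G_\delta$ is locally bounded off the diagonal, uniformly in $\delta$. Let $I$ be the ideal of Laurent polynomials vanishing on $e^{iZ}$. The polynomial $\Pi(ab)$ vanishes to order $m$ on the finite set $e^{iZ}\times e^{iZ}$, whose ideal is generated by $I(a)$ and $I(b)$. So $\Pi(ab)$ lies in the $m$th power of that ideal. A factor from $I(a)$ or $I(b)$ preserves harmonicity in both variables, and gains a factor $O(\delta)$ by Proposition \ref{prop:elliptic}(a). This proves the claim.

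Let $\delta y$ lie in a compact subset of $U$, and let $r>0$ be small. By Proposition \ref{prop:hartogs}, the function $u\mapsto G_\delta(y+u,y)$ can be redefined on $\{|u|<R_1\}$ so that it satisfies the hypotheses of Proposition \ref{prop:elliptic}(b) with $L=r/\delta$. Together with the claim, this gives
\begin{equation}\label{eq:bound}
|G_\delta(y+u,y)|\le C\,|\delta u|^\nu\qquad\text{for }R_1\le|u|\le r/\delta .
\end{equation}

Exactly $m$ of the binomial factors of $\Pi$ have the form $t^v-1$. On holomorphic functions, $\delta^{-1}(t^v-1)$ tends to $(v_1+iv_2)(\partial_z+\partial_w)$, and $v_1+iv_2\ne0$. By summation by parts, $G_\delta$ therefore converges in the sense of distributions, off the diagonal, to a nonzero multiple of
\[
(\partial_z+\partial_w)^mf=\sum_{\beta'}c_{\beta'}^{(m)}(w)\,(z-w)^{\beta'}.
\]
By \eqref{eq:bound}, this function is $O(|z-w|^\nu)$. Since $\beta<\nu$, Cauchy's estimate gives $c_\beta^{(m)}=0$.
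\end{proof}

\begin{cor}\label{cor:spin}
Let $\varphi$ be a conformal map from a domain $\Omega$ onto the half-plane, and assume that its Schwarzian derivative $\mathcal S\varphi$ is not a polynomial. This holds, for instance, when $\Omega$ is a square. Let $h>0$. If two-point functions of a fixed type with $P$ elliptic converge, on some disk in $\Omega$, to
\[
f(z,w)=\frac{\varphi'(z)^h\,\varphi'(w)^h}{(\varphi(z)-\varphi(w))^{2h}},
\]
then $h=\frac12$ or $h=1$.
\end{cor}

\begin{proof}
We have $f=(z-w)^{-2h}\big(1+\frac h6\,\mathcal S\varphi(w)(z-w)^2+\cdots\big)$. By Theorem \ref{thm:ope}, $2-2h$ is a nonnegative integer. For a square, $\mathcal S\varphi$ has double poles at the corners.
\end{proof}

\section{Discrete Complex Analysis Proofs}\label{sec:proofs}

\subsection{Recurrences and Removal of the Diagonal}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
Consider the primitive vectors $v$ parallel to a difference of two distinct exponents of $P$. For each of them, let $\Sigma_v$ be the finite set of nonzero roots of the Laurent polynomials $\sum_kp_{e+kv}X^k$, where $e$ runs over the exponents of $P$. Put
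\[
Q=\prod_v\ \prod_{c,c'\in\Sigma_v}(t^v-cc').
\]
We claim that $a_1^{\pm1},a_2^{\pm1}$ are integral over $A_Q$ in the quotient of $A_Q[a_1^{\pm1},a_2^{\pm1}]$ by $(P(a),P(t/a))$. This ring is Noetherian, so it suffices to check the claim modulo each of its minimal primes. In a field, the integral closure of a subring is the intersection of the valuation rings containing it \cite[Corollary 5.22]{AM}. So let $\val$ be a valuation of the corresponding fraction field that is nonnegative on the image of $A_Q$. We must show that the homomorphism $e\mapsto\val(a^e)$ on $\Z^2$ is zero.

Suppose that it is not. Since $P(a)=0$, its minimum over the exponents of $P$ is attained at least twice. Its kernel is therefore $\Z v$ for one of the vectors $v$ above. Divide the equation $P(a)=0$ by one of its monomials of minimal valuation and pass to the residue field. This shows that the residue of $a^v$ is some $c\in\Sigma_v$.

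For $b=t/a$ we have $\val(b^e)=-\val(a^e)$, so in the same way the residue of $b^v$ is some $c'\in\Sigma_v$. Then $t^v-cc'$ has residue zero. This is impossible, since it is a unit of $A_Q$.

Thus $a_j$ is a root of a monic polynomial $\ell'$, and of a polynomial $\ell''$ with constant term $1$. Take $\ell_j=X^N\ell'+\ell''$ with $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hartogs}]
Let $N$ be the $A$-module generated by symbols $[u]$, for $|u|>R$ with a choice of argument, subject to the monodromy relation and to
\[
\sum_vp_v[u+v]=0,\qquad\sum_vp_v\,t^v[u-v]=0
\]
whenever all the symbols are defined. If $t^v[u]$ is read as $F(y+v+u,y+v)$, these relations and their translates are the equations of a two-point function.

In $N[1/Q]$, the function $u\mapsto[u]$ satisfies the recurrences of Proposition \ref{prop:rec} for large $|u|$. The distant blocks on all the sheets form a connected family. Hence there are $R_1$ and a single solution $f\colon\Z^2\to N[1/Q]$ of the recurrences such that $[u]=f(u)$ for $|u|\ge R_1$, on every sheet. If $\alpha\notin\Z$, this forces $[u]=0$ for such $u$. In any case $P(a)f$ satisfies the recurrences and vanishes on a distant block, so $P(a)f=0$ on $\Z^2$.

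Only finitely many of these identities are needed for $|u|\le M$. After multiplication by a suitable power $Q^k$, they hold in $N$. Each is then a finite linear combination of translates of the defining relations. So it holds for the values of $F$, provided $\rho$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:residue}]
For a zero $\zeta\in(\C^*)^2$ of $P$, with maximal ideal $\mathfrak m_\zeta$, consider the projections $\pi_{\zeta,m}\colon\mathcal O\to\mathcal O/\mathfrak m_\zeta^m$. They separate the points of $\mathcal O$, even if finitely many $\zeta$ are excluded. Indeed, if $P$ does not divide $f$, some irreducible factor $P_1$ has smaller multiplicity in $f$ than in $P$. Then $f$ vanishes to lower order than $P$ at all but finitely many zeros of $P_1$.

Finitely many projections $\pi_{\zeta_i,m_i}$ therefore separate the points of $E$. Modulo $\mathfrak m_\zeta^m$ we have $(P(t/\zeta)-P(t/a))^m=0$, so $P(t/\zeta)^m$ is a multiple of $P(t/a)$. For $\rho$ large, it follows that
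\[
\Pi c=0\ \text{ near }y,\qquad\text{where }\Pi=\prod_iP(t/\zeta_i)^{m_i}.
\]

Only finitely many $\zeta$ give a polynomial $P(t/\zeta)$ that shares a factor with $\Pi$. Otherwise, for some irreducible factor $P_1$ of $P$, the polynomials $P_1(t/\zeta)$ would be proportional for infinitely many $\zeta$. The exponents of $P_1$ would then be collinear, and $P_1$ would be a binomial up to a unit.

Excluding these $\zeta$ and repeating the construction, we obtain $\Pi'$ coprime to $\Pi$ with $\Pi'c=0$ near $y$. Taking resultants gives nonzero polynomials $\ell_1(t_1)$ and $\ell_2(t_2)$ in the ideal $(\Pi,\Pi')$.
\end{proof}

\subsection{Elliptic Estimates}

\begin{lem}\label{lem:reg}
Let $P$ be elliptic and let $\epsilon>0$ be small. Let $f$ be $P$-harmonic with $|f|\le1$ on $\{|u|\le3/\epsilon\}$. There are smooth functions $f_\theta$ on the unit disk, with $\|f_\theta\|_{C^1}\le C$ and $p_\theta(-i\nabla)f_\theta=O(\epsilon^{1/2})$, such that
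\[
f(u)=\sum_{\theta\in Z}e^{i\theta\cdot u}f_\theta(\epsilon u)+O(\epsilon)\qquad\text{for }|u|\le1/\epsilon .
\]
\end{lem}

\begin{proof}
Let $d_\theta$ be the degree of $p_\theta$, and let $d\ge0$ bound these degrees. Set $\gamma=1/(2d+4)$ and $\kappa=\epsilon^{1-\gamma}$. Extend $f$ by zero, so that $Pf$ is bounded and supported within bounded distance of the circle $|u|=3/\epsilon$.

Fix $\eta\in C_c^\infty(\R^2)$ equal to $1$ near $0$, and let $K_\theta$ be the inverse Fourier transform on $\R^2$ of $\eta_\theta(\xi)=\eta((\xi-\theta)/\kappa)$. Define $f_\theta$ by
\[
e^{i\theta\cdot u}f_\theta(\epsilon u)=(K_\theta*f)(u)=\sum_{u'\in\Z^2}K_\theta(u-u')f(u'),\qquad u\in\R^2.
\]
Then $|\nabla^jf_\theta|\le C_j\epsilon^{-j\gamma}$ for all $j\ge0$.

On $\Z^2$ we have $f-\sum_\theta K_\theta*f=K*Pf$, where $K$ has Fourier transform $(1-\sum_\theta\eta_\theta)/p$ on the torus. By ellipticity, the $j$th derivatives of this transform are $O(\kappa^{-d-j})$, so $|K(u)|\le C_j\kappa^{-d}(\kappa|u|)^{-j}$. Hence $K*Pf$ is smaller than any power of $\epsilon$ on $\{|u|\le2/\epsilon\}$. This gives the asserted expansion.

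In the same region, $P(K_\theta*f)=K_\theta*Pf$ and its gradient are smaller than any power of $\epsilon$. Up to the factor $e^{i\theta\cdot u}$, and with $z=\epsilon u$, this function is
\[
\sum_vp_ve^{i\theta\cdot v}f_\theta(z+\epsilon v)
=\epsilon^{d_\theta}\Big(p_\theta(-i\nabla)f_\theta(z)+O\big(\epsilon^{1-(d+2)\gamma}\big)\Big),
\]
by Taylor's formula, where the error is measured in $C^1$. Thus $p_\theta(-i\nabla)f_\theta=O(\epsilon^{1/2})$ in $C^1$ on $\{|z|\le2\}$. As $f_\theta$ is bounded, the interior Schauder estimate for the elliptic operator $p_\theta(-i\nabla)$ bounds it in $C^1$ on the unit disk.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:elliptic}]
Part (a) follows by applying $\Pi$ to the expansion of Lemma \ref{lem:reg}.

Suppose that (b) fails. Then there are $M_n\to\infty$ and functions $f_n$ as in the statement, whose weighted maxima are attained at points $u_n$ with $L_n/(1+|u_n|)\to\infty$. Normalize them so that $|f_n(u_n)|=1$. If $(u_n)$ has a bounded subsequence, we are in the case $\alpha\in\Z$, $\nu<0$. A subsequential limit of $f_n$ then contradicts the Liouville property.

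Hence $\epsilon_n=1/|u_n|\to0$. Along a subsequence, each $e^{-i\theta\cdot u}f_n(u)$ converges weakly, as a function of $z=\epsilon_nu$, on the universal cover of $\C\setminus\{0\}$. The limits $f_\theta$ have monodromy $e^{2\pi i\alpha}$ and satisfy $|f_\theta(z)|\le|z|^\nu$. By Lemma \ref{lem:reg} and the Arzel\`a--Ascoli theorem, $p_\theta(-i\nabla)f_\theta=0$, and
\[
f_n(u)-\sum_\theta e^{i\theta\cdot u}f_\theta(\epsilon_nu)\longrightarrow0
\]
locally uniformly in $z$. Since $|f_n(u_n)|=1$, some $f_\theta$ is nonzero.

We show that this is impossible. Write $z=z_1+iz_2$. Up to a constant, $p_\theta(-i\nabla)$ is a product of factors $\partial_2-\lambda\partial_1$ with $\lambda\notin\R$. A function annihilated by one such factor is holomorphic in $\zeta=z_1+\lambda z_2$. Given its monodromy, it has an expansion $\sum c_\beta\zeta^\beta$ with $\beta\in\alpha+\Z$ or with $\beta\in-\alpha+\Z$. If it is bounded by $C|z|^{\nu'}$ for some $\nu'\in\nu+\Z$, then $|c_\beta|\le C'r^{\nu'-\beta}$ for all $r>0$. As $\nu'\ne\beta$, the function vanishes.

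By interior estimates, applying a factor lowers the exponent in such a bound by one. Removing the factors one at a time, we conclude that $f_\theta=0$, a contradiction.
\end{proof}

\end{document}
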